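\documentclass{elsart1p}
\usepackage{amsmath,amssymb}
\newcommand{\Mpl}{M_{\rm pl}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{frontmatter}

\title{2PI simulations through inflation:\\ Keeping only the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the coupled 2PI and Friedmann equations of $\lambda\varphi^4$ theory at $\mathcal O(\lambda^2)$ can be solved through many e-folds without an exponentially large lattice. With a physical cutoff of finite range, the equations close exactly on a window of fixed physical size. I give a scheme on this window and prove an error bound valid at any coupling, with mean field and backreaction included. For a bounded solution, $\mathcal N$ e-folds need $\mathcal N^{1+\delta}$ grid points per direction for any $\delta>0$, where a comoving lattice needs $e^{\mathcal N}$.
\end{abstract}
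\end{frontmatter}

\section{Introduction and setup}

Quantum fields in an expanding Universe are usually simulated on a comoving lattice, whose physical spacing grows with the scale factor $a$. The two-particle-irreducible (2PI) equations describe scattering and thermalisation from order $\lambda^2$ on \cite{BC}. Tranberg \cite{T1,T2} solved them on such a lattice together with a renormalised Friedmann equation. He estimated that $n_x$ points per direction allow only
\begin{equation}\label{cap}
a_{\rm stop}/a_{\rm start}<n_x/2\pi ,
\end{equation}
and regarded this limit as unavoidable and as excluding inflation.

The limit has been circumvented for other equations or in special cases. In Gaussian approximations, which have no collisions, one can keep adding modes below a physical cutoff \cite{RH}. Collisions can be restored approximately by a reduction to local kinetic equations \cite{KNV}. The physical momentum representation \cite{PS} keeps the memory integrals and has no limit on the e-folds, but it needs exact de Sitter space and an invariant state. Stochastic and classical lattice simulations have recently been prolonged by refining and cropping the grid \cite{MT,WCTS}. I know of no method that removes (\ref{cap}) for the two-time quantum equations with backreaction.

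Here I replace (\ref{cap}) by
\begin{equation}\label{newcap}
\ln(a_{\rm stop}/a_{\rm start})\sim n_x^{\gamma}/\ln n_x\qquad\text{for any fixed }\gamma<1,
\end{equation}
at a guaranteed accuracy. The starting point is that a past light cone in an inflating Universe has bounded physical width. The same property makes certain tensor networks efficient \cite{Vidal}, and B\'eny \cite{Beny} noted its relation to de Sitter space. I show that it survives the 2PI memory integrals. I also show that a correlator needs only the resolution of its earlier time, however many e-folds separate its two times.

\head{Regularisation.} The cutoff length is the unit of length. Fix $0<\gamma<1$ and a radial function $\chi\ge0$, supported in $|y|\le1$, with $\int\chi=1$ and
\begin{equation}\label{chi}
|\hat\chi(p)|\le Ce^{-2\kappa p^\gamma},\qquad\kappa>0 .
\end{equation}
The Gevrey bump $\chi\propto\exp[-(1-y^2)^{-\gamma/(1-\gamma)}]$ is an example. With $\psi=[a^3\chi(a\,\cdot)]*\varphi$, the action is
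\begin{equation}\label{action}
S=\int dt\,d^3x\,a^3\Big[\frac12\dot\varphi^2-\frac12\omega_0^2\varphi^2+\frac12\omega_*^2\psi^2-\frac{\lambda}{24}\psi^4\Big],
\end{equation}
where $\omega_*^2=3/\int y^2\chi$ and $\omega_0^2=m^2+\omega_*^2$. At physical momentum $p=k/a$,
\[
\omega^2(p)=\omega_0^2-\omega_*^2\hat\chi(p)^2=m^2+p^2+\mathcal O(p^4).
\]
This is the model of \cite{T1} up to cutoff effects of relative order $p^2$, as on a lattice, but these effects do not grow with $a$. The frequencies are bounded, as in \cite{Unruh,Niemeyer}. All modes are present from the start and redshift into the physical range, so none has to be created, as it would on a growing lattice \cite{FJ}.

Time is discretised in steps of $\epsilon\le1$ e-folds. Set
\[
a_n=e^{n\epsilon},\quad \tau_n=\epsilon/H_n,\quad v_n=\tau_na_n^3,\quad q=e^{-3\epsilon},\quad\chi_n(x)=a_n^3\chi(a_nx).
\]
For $\xi=(\varphi,\pi)^T$ with $\pi=\dot\varphi$, a leapfrog step is $\xi_{n+1}=A_n\xi_n+B_n\,\chi_n*J_n$. Here $J=\omega_*^2\psi-\lambda\psi^3/6$ and
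\[
A_n=\begin{pmatrix}1-q\tau_n^2\omega_0^2&q\tau_n\\-q\tau_n\omega_0^2&q\end{pmatrix},\qquad B_n=\tau_nA_ne_2,\qquad\det A_n=q ,
\]
with $e_1,e_2$ the unit vectors.

\head{Equations of motion.} The state is homogeneous and even under parity, in infinite volume. The variables are the mean field $\bar\xi_n=(\bar\varphi_n,\bar\pi_n)^T$ and, for $j\le n$, the connected correlators
\begin{gather*}
f_{nj}(x)=\tfrac12\langle\{\xi_n(x),\psi_j(0)\}\rangle_c,\qquad r_{nj}(x)=i\langle[\xi_n(x),\psi_j(0)]\rangle,\\
G_n(x)=\tfrac12\langle\{\xi_n(x),\xi_n^T(0)\}\rangle_c=g_n\,a_n^{-3}\delta(x)+D_n(x).
\end{gather*}
The matrix $g_n$ describes the modes far above the cutoff, and $D_n$ is regular. The statistical and spectral functions of $\psi$ are $F_{nj}=F_{jn}=\chi_n*f^{(1)}_{nj}$ and $\rho_{nj}=-\rho_{jn}=\chi_n*r^{(1)}_{nj}$. With $W=F-\frac i2\rho$, the self-energies at $\mathcal O(\lambda^2)$ are \cite{T2}
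\begin{gather}
S_{nj}\equiv-\Sigma^F_{nj}+\frac i2\Sigma^\rho_{nj}=\frac{\lambda^2}{6}W_{nj}^3+\frac{\lambda^2}{2}\bar\varphi_n\bar\varphi_jW_{nj}^2,\label{self}\\
\mu_n=\omega_*^2-\frac\lambda2\big(\bar\varphi_n^2+F_{nn}(0)\big),\nonumber
\end{gather}
and $\Sigma^\varphi$ is $\Sigma^\rho$ at $\bar\varphi=0$. The mean force and its symmetrised correlators with $\psi_j$ and with $\xi_l$, $l\in\{n,n+1\}$, are
\begin{align}
\bar J_n&=\Big(\mu_n+\frac\lambda3\bar\varphi_n^2\Big)\bar\varphi_n-\sum_{s<n}v_s\bar\varphi_s\int d^3x\,\Sigma^\varphi_{ns},\nonumber\\
P_{nj}&=\mu_nF_{nj}-\sum_{s<n}v_s\Sigma^\rho_{ns}*F_{sj}-\sum_{s<j}v_s\Sigma^F_{ns}*\rho_{js},\label{force}\\
L_{nl}&=\mu_nf_{ln}-\sum_{s<n}v_s\Sigma^\rho_{ns}*f_{ls}-\sum_{s<l}v_s\Sigma^F_{ns}*r_{ls}.\nonumber
\end{align}
The 2PI equations of \cite{T1,T2}, with their full memory, now read
\begin{align}
\bar\xi_{n+1}&=A_n\bar\xi_n+B_n\bar J_n,\qquad g_{n+1}=q^{-1}A_ng_nA_n^T,\label{mean}\\
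r_{n+1,j}&=A_nr_{nj}+B_n\,\chi_n*\Big[\mu_n\rho_{nj}-\sum_{j<s<n}v_s\Sigma^\rho_{ns}*\rho_{sj}\Big],\label{req}\\
f_{n+1,j}&=A_nf_{nj}+B_n\,\chi_n*P_{nj},\label{feq}\\
D_{n+1}&=A_nD_nA_n^T+\chi_n*\big(A_nL_{nn}B_n^T+B_nL_{n,n+1}^T\big),\label{Deq}\\
r_{nn}&=e_2\,\chi(a_nx),\qquad f_{nn}=g_ne_1\,\chi(a_nx)+\chi_n*D_ne_1 .\label{diag}
\end{align}
The initial state is Gaussian. It obeys the uncertainty relation $\hat G_0(k)-\frac i2\sigma\ge0$, where $\sigma=e_2e_1^T-e_1e_2^T$. With $\int_k=\int d^3k/(2\pi)^3$, define
\[
\|h\|=\int_k|\hat h(k)|\ \ge\ \sup|h|,\qquad\|h\|_j=\int_k|\hat h(k)|\,e^{\kappa(k/a_j)^\gamma}.
\]
I assume $\|D_0\|_0<\infty$. The size of a vector or matrix means that of its largest entry.

\head{Renormalisation.} The $\psi$ terms in the energy density equal $-\frac14(\omega_*^2\psi^2+\psi J)$. Subtracting the $k$-independent part of the mode sum, which is proportional to $\delta(0)$, leaves
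\begin{align}
E_n={}&\tfrac12\big(\bar\pi_n^2+D_n^{22}(0)\big)+\tfrac12\omega_0^2\big(\bar\varphi_n^2+D_n^{11}(0)\big)\nonumber\\
&-\tfrac14\big[\omega_*^2\big(\bar\varphi_n^2+F_{nn}(0)\big)+\bar\varphi_n\bar J_n+P_{nn}(0)\big].\nonumber
\end{align}
This involves only earlier $\tau_s$, so the Friedmann equation
\begin{equation}\label{Fr}
3\Mpl^2H_n^2=E_n+V
\end{equation}
determines $H_n>0$ explicitly. Because the physical cutoff is fixed, the bare parameters $m^2,\lambda,\Mpl,V$ are constants. In particular $V$ and $\Mpl$ take the place of the $a$-dependent energy counterterms of order $H^0$ and $H^2$ in \cite{T2}. As there, the cutoff and the time step are kept finite. ``Exact solution'' below means the solution of (\ref{mean})--(\ref{Fr}) on all of $\mathbb R^3$.

\head{The scheme.} Put
\[
b=\coth(\epsilon/2),\qquad R_n=b/a_n,\qquad R_n^+=(b+1)/a_n .
\]
The value of $b$ is chosen so that
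\begin{equation}\label{R}
R_{n+1}^++1/a_n=R_n .
\end{equation}
Let $Q(R)$ be the cube of half-width $R$ about the origin. Choose any comoving separation $x_*$ at which correlators are wanted, and let $\Omega(R)$ consist of the two cubes $Q(R)$ and $x_*+Q(R)$. The \emph{windows} are
\begin{equation}\label{win}
\Omega(R_n^++R_j)\ \text{ for }f_{nj},r_{nj},\qquad\Omega(2R_n^+)\ \text{ for }D_n .
\end{equation}
Measured at the earlier of the two times, their physical half-width never exceeds $2b+2\le4b$.

On each cube, store the polynomial that interpolates the function at $n_x^3$ tensor Chebyshev points. Evaluate (\ref{self})--(\ref{Fr}) on these polynomials. In each memory integral, take the spectral factor ($\Sigma^\rho$, $\Sigma^\varphi$, or else $\rho$ or $r$) from the central cube and cut it to its support, given in Lemma 1 below. One step has three stages, each ending with interpolation on the new windows:
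\begin{enumerate}
\item[(a)] compute $H_n$, $\bar\xi_{n+1}$, $g_{n+1}$, and $f_{n+1,j},r_{n+1,j}$ for $j\le n$;
\item[(b)] compute $D_{n+1}$;
\item[(c)] compute $f_{n+1,n+1}$ and $r_{n+1,n+1}$.
\end{enumerate}
The convolution of a polynomial $h$ with a kernel of moments $M_\alpha$ is the finite sum $\sum_\alpha(-1)^{|\alpha|}M_\alpha\partial^\alpha h/\alpha!$. Given the initial data and the values and moments of $\chi$, a run of $N$ steps therefore takes $\mathcal O(N^3n_x^6)$ operations. It stores $\mathcal O(N^2n_x^3)$ numbers, like a lattice of $n_x^3$ sites.

\head{Theorem.} {\it Let the exact solution exist for $n\le N$, with $N\ge2$. Let $K\ge2$ bound $b$, $|\lambda|$, $|m^2|$, $\Mpl^{-2}$, $\|D_0\|_0$ and, for $n\le N$, the quantities $H_n$, $1/H_n$, $|\bar\xi_n|$, $|g_n|$, $\sup|D_n|$. There are constants $C,c>0$, depending only on $\chi$ and $\gamma$, such that the following hold for $n_x\ge3$ and every $x_*$, with $\zeta=\exp[-c(n_x/b)^\gamma]$.
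\begin{enumerate}
\item[(i)] The equations close exactly on the windows (\ref{win}).
\item[(ii)] Each $f_{nj}$ and $r_{nj}$ differs from its interpolant by at most $CK(\ln n_x)^3\zeta$, however large $n$ and $j$ are.
\item[(iii)] The scheme reproduces $H_n$, $E_n$, $\bar\xi_n$ and all correlators on their windows, for $n\le N$, with error at most
\begin{equation}\label{err}
(KN\ln n_x)^{CN}\,\zeta ,
\end{equation}
whenever this number is at most 1. Accuracy $\eta\le1$ is reached as soon as
\begin{equation}\label{nx}
n_x\ge C\,b\,\big[N\ln(KN)+\ln(1/\eta)\big]^{1/\gamma}.
\end{equation}
\end{enumerate}}

Neither weak coupling nor stability is assumed. Every finite run has a finite $K$, and (\ref{nx}) depends on it only through $\ln K$. Since $\ln(a_N/a_0)=N\epsilon$, (\ref{nx}) gives (\ref{newcap}) at fixed $\epsilon$ and $\eta$, provided $K$ grows at most as a power of $N$.

\section{Closure and error bound}

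All functions are even in $x$. Apart from the $\delta$ term in $G_n$, they have integrable Fourier transforms, by induction on $n$. The constants $C,c$ may change from line to line.

\head{Lemma 1.} {\it For $j<n$, $r_{nj}$ is supported in $Q(R_j-R_n^+)$, and $\rho_{nj}$, $\Sigma^\rho_{nj}$, $\Sigma^\varphi_{nj}$ are supported in $Q(R_j-R_n)$.}

\head{Proof.} Since $\rho_{jj}=0$, we have $r_{j+1,j}=A_jr_{jj}$. Its support has half-width $1/a_j=R_j-R_{j+1}^+$. Suppose the claim for $r$ holds up to time $n$. Smearing with $\chi_n$ adds $1/a_n$, which gives the claim for $\rho_{nj}$. Every term in $\Sigma^\rho_{nj}$ and $\Sigma^\varphi_{nj}$ contains a factor $\rho_{nj}$. The bracket in (\ref{req}) thus has half-width at most $(R_s-R_n)+(R_j-R_s)=R_j-R_n$. Smearing once more gives $R_j-R_{n+1}^+$, by (\ref{R}). \hfill$\Box$

\head{Proof of (i).} The stored data give $F_{nj}$, $\rho_{nj}$ and the self-energies on $\Omega(R_n+R_j)$. The supports in Lemma 1 lie inside the central cubes, so the spectral factors are known completely.

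Consider $P_{nj}$ on $\Omega(R_n+R_j)$. The term $\Sigma^\rho_{ns}*F_{sj}$ needs $F_{sj}$ out to half-width
\[
(R_n+R_j)+(R_s-R_n)=R_s+R_j .
\]
The term $\Sigma^F_{ns}*\rho_{js}$ needs $\Sigma^F_{ns}$ out to
\[
(R_n+R_j)+(R_s-R_j)=R_n+R_s .
\]
Both are available. The first count also covers the bracket in (\ref{req}). After smearing with $\chi_n$, (\ref{R}) gives $f_{n+1,j}$ and $r_{n+1,j}$ on $\Omega(R_{n+1}^++R_j)$.

The same two counts, with $R_l^+$ in place of $R_j$, give $L_{nl}$ on $\Omega(R_n+R_l^+)$. Hence $D_{n+1}$ is known on $\Omega(2R_{n+1}^+)$, and (\ref{diag}) gives $f_{n+1,n+1}$ on $\Omega(R_{n+1}^++R_{n+1})$. Finally, $\mu_n$, $\bar J_n$ and $E_n$ use only values at the origin and integrals of $\Sigma^\varphi$. \hfill$\Box$

\medskip
The next lemma controls unequal times by equal times. Its proof represents the equations by a linear system with noise, an idea familiar from closure theories of turbulence \cite{Kr} and from the stochastic reading of the Kadanoff--Baym equations \cite{GL}.

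\head{Lemma 2.} {\it For $j\le n$ and $\alpha=1,2$, we have $\hat G_n(k)\ge0$ and
\[
\big|\hat f^{(\alpha)}_{nj}-\tfrac i2\hat r^{(\alpha)}_{nj}\big|^2\le\hat\chi(k/a_j)^2\,\hat G_n^{\alpha\alpha}\,\hat G_j^{11}.
\]}

\head{Proof.} Work at momentum $k$ and drop the hats. I construct pairs of vectors $\xi_l$ in a Hilbert space such that, with $\psi_j=\chi_j\xi_j^{(1)}$,
\begin{equation}\label{gram}
\langle\xi_l,\psi_j\rangle=f_{lj}-\tfrac i2r_{lj}\quad(j\le l),\qquad\langle\xi_l,\xi_l^T\rangle=G_l-\tfrac i2a_l^{-3}\sigma .
\end{equation}
The lemma is then the Cauchy--Schwarz inequality. The uncertainty relation provides $\xi_0$.

Suppose (\ref{gram}) holds for $l\le n$ and all $k$. Then $(W_{lj})_{l,j\le n}$ is a Gram matrix, hence positive semidefinite. By (\ref{self}), $S(k)$ is a positive superposition of entrywise products of such matrices and of $(\bar\varphi_l\bar\varphi_j)$. It is positive semidefinite by Schur's product theorem. We can therefore adjoin to the earlier vectors $\nu_s$ a vector $\nu_n$, orthogonal to $\xi_0$, with $\langle\nu_n,\nu_s\rangle=S_{ns}$ for $s\le n$. Define
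\begin{equation}\label{lang}
J_n=\mu_n\psi_n-\sum_{s<n}v_s\Sigma^\rho_{ns}\psi_s+\nu_n,\qquad\xi_{n+1}=A_n\xi_n+B_n\chi_nJ_n .
\end{equation}
The coefficient of $\nu_s$ in $\xi_l$ obeys (\ref{req}), and at $l=s+1$ it is $B_s\chi_s=v_sr_{s+1,s}$. It therefore equals $v_sr_{ls}$ for all $l>s$. So for $l\le n+1$,
\begin{equation}\label{Jxi}
\langle J_n,\xi_l\rangle=\mu_n\langle\psi_n,\xi_l\rangle-\sum_{s<n}v_s\Sigma^\rho_{ns}\langle\psi_s,\xi_l\rangle+\sum_{s<l}v_sS_{ns}r_{ls}.
\end{equation}
For $j\le n$ this gives ${\rm Re}\langle J_n,\psi_j\rangle=P_{nj}$. In $-2\,{\rm Im}\langle J_n,\psi_j\rangle$ the terms with $s<j$ cancel, leaving the bracket in (\ref{req}). This proves the first part of (\ref{gram}) for $l=n+1$ and $j\le n$.

For $l=n,n+1$, the imaginary parts of the two sums in (\ref{Jxi}) cancel, because $\Sigma^\rho_{nn}=0$. Thus $\langle J_n,\xi_l\rangle=L_{nl}+\frac i2\mu_nr_{ln}$. Insert this into
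\[
\langle\xi_{n+1},\xi_{n+1}^T\rangle=A_n\langle\xi_n,\xi_n^T\rangle A_n^T+\chi_n\big(A_n\langle\xi_n,J_n\rangle B_n^T+B_n\langle J_n,\xi_{n+1}^T\rangle\big).
\]
The real part is $G_{n+1}$, by (\ref{mean}) and (\ref{Deq}). In the imaginary part the two terms with $\mu_n$ cancel, since $A_nr_{nn}=r_{n+1,n}$ is parallel to $B_n$. What remains is $-\frac12a_n^{-3}A_n\sigma A_n^T=-\frac12a_{n+1}^{-3}\sigma$. The case $j=l=n+1$ follows from (\ref{diag}). \hfill$\Box$

\head{Lemma 3.} {\it On any cube of half-width at most $4b/a_j$, a function $h$ differs from its interpolant by at most $C(\ln n_x)^3\zeta\,\|h\|_j$.}

\head{Proof.} Split the Fourier integral of $h$ at $k_0=n_xa_j/60b$. The part above $k_0$ is at most $\|h\|_je^{-\kappa(n_x/60b)^\gamma}$. Below $k_0$, expand $e^{ik\cdot x}$ about the centre $x_c$ to degree $n_x-1$. Since $|k\cdot(x-x_c)|\le n_x/e^2$, the remainder is at most $e^{-n_x}$. So $h$ is within $2\zeta\|h\|_j$ of a polynomial that interpolation reproduces. Tensor Chebyshev interpolation has norm at most $(1+\frac2\pi\ln n_x)^3$ in the supremum norm \cite{Rivlin}. \hfill$\Box$

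\head{Proof of (ii).} Let $w(p)=(1+p^2)^{-2}$, the Fourier transform of $e^{-|y|}/8\pi$. Then
\[
u_n\equiv\int_kw(k/a_n)\,{\rm tr}\,\hat G_n=\frac{{\rm tr}\,g_n}{8\pi}+\int d^3y\,\frac{e^{-|y|}}{8\pi}\,{\rm tr}\,D_n(y/a_n)\le3K .
\]
By (\ref{chi}) and $a_j\le a_n$,
\[
|\hat\chi(k/a_j)|\,e^{\kappa(k/a_j)^\gamma}\le C\,w(k/a_j)\le C\,[w(k/a_j)\,w(k/a_n)]^{1/2}.
\]
Lemma 2 and the Cauchy--Schwarz inequality in $k$ now give
\begin{equation}\label{smooth}
\|f_{nj}\|_j+\|r_{nj}\|_j\le C\sqrt{u_nu_j}\le CK .
\end{equation}
Lemma 3 completes the proof. \hfill$\Box$

\head{Proof of (iii).} By (i), each quantity computed in a stage is, before interpolation, an expression of fixed depth in the stored data. It is built from the following operations, which I bound in the supremum norm on the windows.
\begin{itemize}
\item Products, evaluation at the origin, and sums of at most $N+1$ terms.
\item Convolution with $\chi_n$, which does not increase the norm.
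\item Convolution with, or integration of, a kernel $a_s^3h$ supported in $Q(R_s)$. Its $L^1$ norm is at most $8b^3\sup|h|$, so the large factor $a_s^3$ in $v_s$ drops out.
\item The map $E_n\mapsto(H_n,\tau_n)$. As $H_n\ge1/K$ and $\Mpl^{-2}\le K$, it is defined within $K^{-3}$ of the exact $E_n$, with Lipschitz constant at most $K^C$.
\end{itemize}
Together with (\ref{smooth}), this bounds all exact intermediate quantities by $(KN)^C$. It also shows that an error $d\le(KN)^{-C}$ in the stored data produces an error at most $(KN)^Cd$ in the new quantities.

Interpolation multiplies this error by at most $C(\ln n_x)^3$ and adds the interpolation error of the exact function. For $f$ and $r$ the latter is bounded by (ii), and for $D_0$ by Lemma 3. In (\ref{Deq}) the computed first term is already a polynomial of the right degree, so only the second term matters. By (\ref{chi}), its norm $\|\cdot\|_{n+1}$ is at most $C\|A_nL_{nn}B_n^T+B_nL_{n,n+1}^T\|$. The norm $\|\cdot\|$ is submultiplicative, and a convolution multiplies it by at most the $L^1$ norm of the kernel. By (\ref{smooth}) and the list above, this term is at most $(KN)^C$, and Lemma 3 applies.

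Hence, with $\Gamma=(KN\ln n_x)^{C}$, each stage turns an error $d\le1/\Gamma$ into at most $\Gamma(d+\zeta)$. There are $3N+3$ stages, counting the initial data and the last $H_N$. By induction the error is at most $(2\Gamma)^{3N+3}\zeta$, provided this is at most $1/\Gamma$. Enlarging $C$ gives (\ref{err}).

For (\ref{nx}), put $z=(n_x/b)^\gamma$. Then $\ln\ln n_x\le\ln K+\gamma^{-1}\ln z$, and $N\ln z\le N\ln(N/t)+tz$ for any $t>0$. For a small enough constant $t$, the logarithm of (\ref{err}) is at most $CN\ln(KN)-cz/2$. This is below $\ln\eta$ under (\ref{nx}). \hfill$\Box$

\section{Sample applications}

For $m^2>0$, any state $\hat G_0=(n_k+\frac12)\,{\rm diag}(1/\omega(k),\omega(k))$ with bounded, exponentially decaying $n_k\ge0$ is admissible. This includes thermal and step distributions of the kind used in \cite{T2}. The following example shows that $K$ does grow at most polynomially in an interacting, self-consistent inflation.

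\head{Proposition.} {\it Fix such a state, with $\bar\xi_0=0$. Fix $\epsilon$ and $H_*$ so that $\tau=\epsilon/H_*$ satisfies
\[
(1-\sqrt q)^2<q\tau^2\omega_0^2<(1+\sqrt q)^2 ,
\]
and let $V=3\Mpl^2H_*^2$. There are $\lambda_0,C_*>0$, independent of $\Mpl$, such that for $|\lambda|\le\lambda_0$ and $2\le N\le\Mpl/C_*$ the exact solution exists with $K\le C_*N$.}

\medskip\noindent For small $\epsilon$ the condition reads $3H_*/2<\omega_0<2/\tau$.

\head{Proof.} Constants may now depend on the fixed data, but not on $\Mpl$ or $N$. The mean field stays zero. Let $\beta_n=\sum_{j<n}\sup_k|v_j\hat\rho_{nj}|$. Assume inductively that $u_s\le U$ and $\beta_s\le\beta$ for $s<n$, and that $\sum_{s<n}|\tau_s-\tau|\le\tau/2$.

Let $\mathcal A(\omega^2)$ be the matrix $A_n$ with step $\tau$ and with $\omega^2$ in place of $\omega_0^2$. Its determinant is $q$ and its trace is $1+q-q\tau^2\omega^2$. Hence $|\mathcal A(\omega_0^2)^j|\le Cq^{j/2}$ and $|\mathcal A(m^2)^j|\le C\theta^j$, for some $\sqrt q<\theta<1$.

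The free step matrix of a mode with $p=k/a_s$ differs from $\mathcal A(\omega_0^2)$ by $\mathcal O(\hat\chi(p)^2+|\tau_s-\tau|)$. It differs from $\mathcal A(m^2)$ by $\mathcal O(p^2+|\tau_s-\tau|)$. These differences are summable, uniformly in $k$, over the steps with $p\ge1$ and $p<1$ respectively. By Gronwall's inequality, a product of $j$ consecutive free steps is at most $C\theta^j$, and at most $Cq^{j/2}$ while $p\ge1$.

The free value of $\beta_n$ is therefore bounded by a constant $\beta_{\rm f}$. The free $\hat G_n$ is at most $Ca_n^{-3}$ for $k\ge a_n$. It is at most $Ca_j^{-3}\theta^{2(n-j)}$ if $j\le n$ is the first step with $k<a_j$. Integrating over $k$ bounds the free value of $u_n$ by a constant $U_{\rm f}$.

By (\ref{self}) and (\ref{smooth}), the interaction terms obey, for $s<n$,
\begin{gather*}
|\mu_s-\omega_*^2|\le C|\lambda|U,\qquad\sum_{j<s}\sup_k|v_j\hat\Sigma^\rho_{sj}|\le C\lambda^2U^2\beta,\\
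\int_k\langle\psi_s,\psi_s\rangle\le CU,\qquad\int_k\langle\nu_s,\nu_s\rangle\le C\lambda^2U^3 .
\end{gather*}
Duhamel's formula for (\ref{req}) and (\ref{lang}) then gives
\begin{align*}
\beta_n&\le\beta_{\rm f}\big(1+C|\lambda|U\beta+C\lambda^2U^2\beta^2\big),\\
\sqrt{u_n}&\le\sqrt{U_{\rm f}}+C|\lambda|U^{3/2}+C\lambda^2U^{5/2}\beta .
\end{align*}
With $\beta=2\beta_{\rm f}$, $U=4U_{\rm f}$ and small $\lambda_0$, both bounds extend to step $n$.

Products of $j$ consecutive matrices $A_s$ are at most $Cq^{j/2}$, so $g_n$ is bounded. By Lemma 1 and (\ref{smooth}), each term in the memory sums is bounded. Hence $\sup|D_n|$ and $|E_n|$ are at most $C(n+1)$. For large $C_*$, (\ref{Fr}) has a solution with $|\tau_n-\tau|\le C(n+1)/\Mpl^2$. These differences sum to at most $CN^2/\Mpl^2\le\tau/2$, which closes the induction. \hfill$\Box$

\medskip
In this regime $n_x=\mathcal O((N\ln N)^{1/\gamma})$ suffices at fixed accuracy, with no further hypothesis. Since $x_*$ is arbitrary, the scheme also gives correlations at separations that left the horizon any number of e-folds earlier. For orientation, take $H=\tau=0.1$ in cutoff units, so that $\epsilon=0.01$ and $b\simeq200$. Sixty e-folds then take 6000 steps, on windows whose half-width stays at about 400 cutoff lengths or less. The estimate (\ref{cap}) would ask for $n_x>7\times10^{26}$.

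These results are analytic, and I have not run the scheme. The bound (\ref{err}) assumes exact arithmetic and allows the worst amplification at every step, and I have not evaluated its constants. Part (ii) suggests that a stable solution needs a much smaller grid than (\ref{nx}), but this is not proved. The gain is specific to epochs in which $H$ stays bounded below or falls slowly. During a long decelerating epoch, the number of time steps itself grows as a power of $a$.

\end{document}
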